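\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\QQ{{\bf Q}}
\def\ZZ{{\bf Z}}
\def\RR{{\bf R}}
\def\pn{\medskip\par\noindent}
\def\phi{\varphi}
\def\eps{\varepsilon}
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.4cm}}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{Every knot is a billiard knot in a tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that four plane mirrors are enough to tie any knot or link: it is a
billiard link in a suitable tetrahedron, and in all nearby tetrahedra. More
generally, it is a billiard link in a suitable projective image of any given
convex polyhedron.
\pn {\bf keywords:} Billiard knots, tetrahedra, stable trajectories,
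Kronecker's theorem
\end{abstract}

\section{Introduction}
A billiard link in a convex polyhedron is a finite union of disjoint simple
closed polygons whose vertices lie in the interiors of the faces, where they
obey the law of reflection. Jones and Przytycki \cite{JP} showed that a cube
contains only Lissajous knots, and conjectured that every knot occurs in some
convex polyhedron (see also \cite{P}).

Koseleff and Pecker \cite{KP} proved this conjecture. They realize any link in
a right prism. The floor has one side for each vertex of a star-shaped diagram
of the link, so the number of faces is unbounded. Pecker \cite{Pe} applied the
same strategy to elliptic cylinders; circular cylinders do not contain all
knots \cite{LO}. These constructions need a floor and a ceiling which are
parallel, so that the vertical motion can be chosen without disturbing the
horizontal one.
\pn
We show that the number of faces can be brought down to its minimum.
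\pn
{\bf Theorem \ref{th:tetra}}
{\em Every knot or link is a stable billiard link in some tetrahedron.}
\pn
Stability, defined in section \ref{cone}, implies that the link survives small
motions of the faces. In fact, the combinatorial type of the room, and even its
projective type, can be prescribed.
\pn
{\bf Theorem \ref{th:proj}}
{\em Let ${\bf P}$ be any convex polyhedron. Every knot or link is a stable
billiard link in some convex polyhedron projectively equivalent to ${\bf P}$.}
\pn
Our tetrahedra are thin wedges, whose reflected copies fill approximately the
double cone obtained by revolving a square about a diagonal. We first draw a
projection of the link with billiard trajectories of the square, and fold it
along this diagonal. Then we deform these trajectories into skew trajectories
of a double cone, where the azimuth plays the part of the height. As in
\cite{KP}, the crossings are chosen by Kronecker's theorem, and the linear
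relations are controlled by looking at poles. Here some relations cannot be
removed, and the crossings created by the fold are settled by tilting one face.

\section{Every link has a projection drawn by a square billiard}\label{square}
Let $S$ be the square $\{(x,z):\ |x|\le z\le 1-|x|\}$. In the coordinates
$X=z+x$, $Y=z-x$, it is $[0,1]^2$. Let $p>q\ge4$ be coprime integers of
opposite parity, and put
$$a=p+q,\qquad b=p-q.$$
These two numbers are odd and coprime.

For $0<\xi<1$, let $\gamma_\xi$ be the billiard trajectory of $S$ which unfolds
to the line $qX-pY=\xi$. It avoids the corners, and it is the image of the
simple closed curve $qX-pY\equiv\xi$ of the torus $(\RR/2\ZZ)^2$. Hence its
sides are the chords of $S$ carried by the lines
\begin{equation}\label{lines}
bz-ax=u\ \ \hbox{(first kind)},\qquad az-bx=v\ \ \hbox{(second kind)},
\qquad u,v\in\pm\xi+2\ZZ,
\end{equation}
each chord being described once.

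For knots, the next result is essentially known, see \cite{La,EHLN}. We need a
version for links with arbitrary offsets. The proof uses the classical device
of erasing descending loops.

\begin{proposition}\label{prop:shadow}
Let $L$ be a link with $\mu$ components. We can choose $p$ and $q$ so that
$\gamma_{\xi_1}\cup\cdots\cup\gamma_{\xi_\mu}$ is a projection of $L$ for all
distinct $\xi_1,\ldots,\xi_\mu$ in $(0,1)$.
\end{proposition}
\Pf
Fix an irrational $\lambda>1$. In the coordinates $(X,Y)$, draw inside $S$ an
oriented polygonal diagram ${\cal D}$ of $L$ whose sides are alternately
parallel to $(\lambda,1)$ and $(\lambda,-1)$, no two being collinear. Small
motions of the lines carrying these sides give equivalent diagrams.

The lines of direction $(\lambda,1)$ are dense in the torus. By compactness,
for each $\eta>0$ there is a length $t_0$ such that all segments of length
$t_0$ with direction close enough to $(\lambda,1)$ are $\eta$-dense. Take for
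$q$ a large power of $2$, and for $p$ an odd integer with $p/q$ close to
$\lambda$. Then $\gamma_{\xi_i}$ is much longer than $t_0$. The four preimages
in the torus of an interior point of $S$ correspond to the four directions of
motion. So we can select distinct sides of $\gamma_{\xi_i}$ which approximate
the oriented lines of the $i$-th component of ${\cal D}$, in the same cyclic
order.

On each selected side, keep the segment between its crossings with the
preceding and the following selected sides. The kept segments form a copy of
${\cal D}$, and we choose their mutual crossings accordingly. Between two
consecutive kept segments, the trajectory describes a closed loop. Number the
loops of all the components. Let each loop pass over the kept segments and over
the loops of smaller number. At its own double points, including its base
point, let the first passage be the upper one. The last loop is then a
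descending arc lying above the rest of the diagram, and can be shrunk away.
Repeating this, we are left with ${\cal D}$.
\EPf

From now on $L$, $p$ and $q$ are fixed.

\section{Folding the square}\label{fold}
Let $\gamma=\gamma_{\xi_1}\cup\cdots\cup\gamma_{\xi_\mu}$, where the $\xi_i$
are algebraically independent over $\QQ$. We may treat them as indeterminates.
A {\em form} will mean an affine function of the $\xi_i$ with rational
coefficients.

Let us fold $S$ by the map $(x,z)\mapsto(|x|,z)$. The crossings of $\gamma$
will be called {\em true crossings}. A {\em false crossing} is a pair of points
$(x,z)$, $(-x,z)$ of $\gamma$ with $x\ne0$. By (\ref{lines}), their abscissae
are
\begin{equation}\label{absc}
\begin{array}{ll}
x=(bv-au)/(a^2-b^2)&\hbox{(true)},\\[2pt]
\pm x=(bv-au)/(a^2+b^2)&\hbox{(false, different kinds)},\\[2pt]
\pm x=(u-u')/2a\ \hbox{ or }\ (v-v')/2b\quad&\hbox{(false, same kind)}.
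\end{array}
\end{equation}
Call a form {\em simple} if it is a rational multiple of $1$, of $\xi_i+n$, or
of $\xi_i\pm\xi_j+n$, with $n\in\ZZ$ and $i\ne j$. The abscissae in the last
line of (\ref{absc}) are simple, and so are those of the vertices. For a true
crossing $P$, we put $E_P=bv-au$.

\begin{lemma}\label{lem:forms}
The form $E_P$ is not simple. If $u',v'$ correspond to sides of the first and
second kinds, and $bv'-au'$ is proportional to $E_P$, then $bv'-au'=\pm E_P$.
The forms of two distinct true crossings are not proportional.
\end{lemma}
\Pf
If $P$ lies on two components, the linear part of $E_P$ is
$\pm a\xi_i\pm b\xi_j$. Since $a>b>0$, the first two assertions follow.

If $u$ and $v$ come from the same component, there is an integer $j$ such that
$$v-u=2j,\quad bv-au=2(bj-qu),\qquad\hbox{or}\qquad
v+u=2j,\quad bv-au=2(bj-pu).$$
In the first case the form has slope $\pm2q$ and its root lies in
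$\frac1q\ZZ$. In the second case it has slope $\pm2p$ and its root lies in
$\frac1p\ZZ$. The two lines meet at a point where $X=j/q$, respectively
$Y=j/p$. For a true crossing this number lies in $(0,1)$. As $b$ is prime to
$pq$, the root is then not an integer, so $E_P$ is not simple. Moreover
$\frac1p\ZZ\cap\frac1q\ZZ=\ZZ$, so a proportional form $bv'-au'$ belongs to the
same case, and equals $\pm E_P$.

Finally, suppose that $E_P=\pm E_{P'}$, that is, $b(v\mp v')=a(u\mp u')$. The
coefficient of each $\xi_i$ in $v\mp v'$ is divisible by $a$ and has absolute
value at most $2$, so it vanishes. Thus $u\mp u'$ and $v\mp v'$ are even
integers, and $(u,v)=\pm(u',v')+2n(b,a)$ with $n\in\ZZ$. By (\ref{lines}), this
means $P=\pm P'+(0,2n)$. Since $0<z<1$ at both points, we get $P=P'$.
\EPf

It follows that the folded curve has only transverse double points, all
interior to the folded square. Indeed, two sides never overlap after folding.
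A triple point, or a true crossing on the diagonal $x=0$, would give a simple
$E_P$. A vertex cannot belong to a false crossing: the reflection $x\mapsto-x$
exchanges $X$ and $Y$, whereas $pY\in\pm\xi_i+\ZZ$ at a vertex with
$X\in\{0,1\}$, and $qX\in\pm\xi_j+\ZZ$ at a vertex with $Y\in\{0,1\}$.

Place $L$ in a thin neighbourhood of $S$, with projection $\gamma$, and close
$S$ like a book, bringing the half $x<0$ over the other one. We obtain a
diagram ${\cal D}^*$ of $L$, drawn on the folded curve, such that
\begin{equation}\label{book}
\hbox{at each false crossing, the point with $x<0$ is the upper one.}
\end{equation}

We now introduce the function which will govern the azimuth. Let
$P_0,P_1,\ldots,P_m=P_0$ be the vertices of $\gamma_\xi$, where $m=2p+2q$. We
start from $P_0=(\xi/2q,\xi/2q)$ with velocity $(b,a)$. The velocity
$(\dot x_k,\dot z_k)$ on $[P_{k-1},P_k]$ is $\pm(b,a)$ or $\pm(a,b)$, according
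as this side is of the first or second kind. For a point $A$ of this side with
$x(A)\ne0$, we put
\begin{equation}\label{F}
F(A)=F_{k-1}+\frac1{\dot x_k}\Bigl(\frac1{x(P_{k-1})}-\frac1{x(A)}\Bigr),
\end{equation}
where $F_0=0$, and $F_k$ is the value of (\ref{F}) at $A=P_k$. Thus $F$ is the
finite part of $\int dt/x^2$.

The {\em marked points} of $\gamma$ are the vertices $P_1,\ldots,P_m$ of each
component, the points of the false crossings, and the true crossings, counted
once on each of their two sides.

\begin{proposition}\label{prop:chi}
There is a $\QQ$-linear map $\chi:\QQ(\xi_1,\ldots,\xi_\mu)\to\RR$ such that,
for every marked point $A$, the number $\chi(F(A))$ is congruent modulo $1$ to
a number $h_A\in(-\frac14,\frac14)$ with the following properties. At the
vertices and at the false crossings, $h_A=0$. At each true crossing, $h_A$ is
strictly larger on the upper strand of ${\cal D}^*$ than on the lower one.
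\end{proposition}
\Pf
The reciprocals of pairwise non-proportional forms are linearly independent, as
one sees from their poles. By Lemma \ref{lem:forms}, given integers $k_P$, we
can therefore require that
$$\chi(1/E_P)=\frac{ab\,k_P}{a^2+b^2},$$
and that $\chi(1/E)=0$ for each nonzero form $E$ proportional to no $E_P$.

The vertices have simple abscissae, so (\ref{F}) gives
$\chi(F(A))=-\chi\bigl(1/x(A)\bigr)/\dot x_k$. This vanishes at a vertex. At a
false crossing it is $0$, $\pm ak_P$ or $\pm bk_P$, by (\ref{absc}) and Lemma
\ref{lem:forms}. At the true crossing $P$, its two values are
$$\pm a\,\frac{2pq\,k_P}{p^2+q^2}\qquad\hbox{and}\qquad
\pm b\,\frac{2pq\,k_P}{p^2+q^2}.$$
Since $2pq$ is prime to $p^2+q^2$, we can take $2pq\,k_P\equiv\pm1$ modulo
$p^2+q^2$. The two values become $\pm a/(p^2+q^2)$ and $\pm b/(p^2+q^2)$ modulo
$1$. They are distinct, and smaller than $1/q\le1/4$ in absolute value.
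Changing the sign of $k_P$ reverses their order.
\EPf

We shall also need the two sums
$$\Theta(\xi)=F_m,\qquad \Omega(\xi)=\sum_{k=1}^m\dot z_k(F_k-F_{k-1}).$$
They are rational functions on $(0,1)$, because the order in which $\gamma_\xi$
meets the sides of $S$ does not depend on $\xi$.

\begin{lemma}\label{lem:sums}
The functions $\Theta$ and $\Omega$ are not constant, and
$\Theta(1-\xi)=\Theta(\xi)$.
\end{lemma}
\Pf
With indices modulo $m$, we have
$$\Theta=\sum_k\Bigl(\frac1{\dot x_{k+1}}-\frac1{\dot x_k}\Bigr)\frac1{x(P_k)},
\qquad
\Omega=\sum_k\Bigl(\frac{\dot z_{k+1}}{\dot x_{k+1}}
-\frac{\dot z_k}{\dot x_k}\Bigr)\frac1{x(P_k)}.$$
Modulo the period $(2p,2q)$, the only lattice points of the line $qX=pY$ are
$(0,0)$ and $(p,q)$. The second one gives a corner where $x=\pm1/2$. Hence, as
$\xi\to0$, the only abscissae which tend to $0$ are $x(P_{m-1})=-\xi/2p$ and
$x(P_0)=\xi/2q$. The velocities before, between and after these two vertices
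are $(-b,-a)$, $(a,b)$ and $(b,a)$. We find $\xi\Theta\to-4$ and
$\xi\Omega\to2a(a/b-b/a)\ne0$.

The central symmetry of $S$ changes $u,v$ into $b-u,a-v$, so it maps
$\gamma_\xi$ onto $\gamma_{1-\xi}$. The sum $\Theta$ is affected neither by the
change of sign of $x$, nor by a reversal of the motion.
\EPf

\section{Leaving the plane}\label{cone}
Let $R$ be a rotation of $\RR^3$, possibly the identity. Consider a polygonal
line $Q_0,\ldots,Q_m=RQ_0$, with oriented lines $\ell_k=(Q_{k-1}Q_k)$, and put
$\ell_{m+1}=R\ell_1$. We call it an {\em $R$-closed trajectory} with mirrors
$\Pi_1,\ldots,\Pi_m$ if the plane $\Pi_k$ meets $\ell_k$ transversally at
$Q_k$, and the reflection $s_k$ in $\Pi_k$ maps $\ell_k$ to $\ell_{k+1}$. Its
{\em holonomy}
$$G=R^{-1}s_m\cdots s_1$$
preserves $\ell_1$, and moves it backwards by the length of the trajectory. We
say that the trajectory is {\em stable} if $G$ is a screw motion whose angle
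$\omega$ is not a multiple of $2\pi$. A billiard link is stable if its
components are, with $R$ the identity. The following observation is essentially
due to Bedaride \cite{B}.

\begin{lemma}\label{lem:stable}
If $R$ and the mirrors $\Pi_k$ are moved slightly and independently, a stable
trajectory persists, remains stable, and depends analytically on these data.
\end{lemma}
\Pf
The axis of a screw motion of nonzero angle depends analytically on this
motion. Take for $\ell_1$ the axis of the new holonomy, and set
$\ell_{k+1}=s_k\ell_k$, $Q_k=\ell_k\cap\Pi_k$ and $Q_0=R^{-1}Q_m$.
\EPf

Write $x+iy=\rho e^{i\theta}$, and let $R_\theta$ be the rotation of angle
$\theta$ about the $z$-axis. Consider the double cones
$$C_\delta=\{(1+\delta)\rho\le z\le1-\rho\}.$$
The square $S$ is the section of $C_0$ by the plane $y=0$. We run through all
trajectories with speed $\sqrt{a^2+b^2}$. The angular momentum
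$J=x\dot y-y\dot x$ is constant along a billiard trajectory of $C_\delta$.

On a straight side, $y/x+J/(x\dot x)$ equals the constant $\dot y/\dot x$.
Consider an analytic deformation of $\gamma_\xi$, of size $O(J)$, which starts
in the plane $y=0$. Comparing with (\ref{F}), we see that
\begin{equation}\label{slope}
y/x=J\,F(A)+O(J^2)
\end{equation}
at a point of the deformed side at distance $O(J)$ from $A$, if $x(A)\ne0$.

\begin{proposition}\label{prop:cone}
There are an open interval $I\subset(0,1)$, a sign $\sigma$, and an analytic
family $\Gamma(\xi,\eps)=(Q_0,\ldots,Q_m)$ of billiard trajectories in
$C_{\sigma\eps^2}$, defined for $\xi\in I$ and small $\eps$, with the following
properties. They start in the half-plane $\theta=0$, they are $R_\Phi$-closed
for some angle $\Phi(\xi,\eps)$, and $\Gamma(\xi,0)=\gamma_\xi$. Moreover
$$J=\eps\,g(\xi)+O(\eps^2),\qquad \omega=\eps\,\omega_1(\xi)+O(\eps^2),$$
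where $g$ and $\omega_1$ do not vanish, and $g$ is not a rational function on
any subinterval of $I$.
\end{proposition}
\Pf
By Lemma \ref{lem:sums}, we can work near a point where $\Theta'\Omega\ne0$.
Start from $Q_0=(\xi/2q,\,0,\,(1+\delta)\xi/2q)$ with angular momentum $J$, and
let $\psi$ be the polar angle of $(\dot\rho,\dot z)$. Let $\rho^*$ and $\psi^*$
be the values of $\rho$ and $\psi$ just after the $m$-th reflection. They are
analytic in $(\xi,J,\psi,\delta)$, and even in $J$. The trajectory closes up to
a rotation about the $z$-axis if
\begin{equation}\label{closing}
\rho^*-\xi/2q=0,\qquad \psi^*-\psi=0.
\end{equation}
For $J=\delta=0$, unfolding shows that $\psi^*-\psi$ vanishes identically and
that $\partial\rho^*/\partial\psi\ne0$. For $J=0$ the trajectory is plane, and
$\psi^*-\psi\equiv2\sum(-1)^k\beta_k$, where $\beta_k$ is the direction of the
wall met at $Q_k$. When $\delta$ varies, the two upper walls are fixed, and the
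two lower walls turn at opposite nonzero rates. They are met $p+q$ times in
all. Hence $\partial\psi^*/\partial\delta$ is a nonzero multiple of a sum of
$p+q$ terms $\pm1$. It does not vanish, since $p+q$ is odd.

By the implicit function theorem, (\ref{closing}) determines $\psi$ and
$\delta$ as analytic functions of $(\xi,J)$, even in $J$. Using (\ref{slope}),
we can write
$$\delta=f(\xi)J^2+O(J^4),\qquad \Phi=J\,\Theta(\xi)+O(J^2).$$

Let us compute $f$. Let $V_k$ be the velocity on $\ell_k$, and
$\Lambda=\sum_{k=1}^m\langle V_k,Q_k-Q_{k-1}\rangle$. Since the speed is
constant,
$$d\Lambda=\sum_{k=1}^m\langle V_k-V_{k+1},dQ_k\rangle
+\langle V_{m+1},dQ_m\rangle-\langle V_1,dQ_0\rangle.$$
The last two terms add up to $J\,d\Phi$, and $V_k-V_{k+1}$ is normal to the
cone. So $d\Lambda=J\,d\Phi+H\,d\delta$, where $H$ is the sum of
$(\dot z_k-\dot z_{k+1})\rho(Q_k)$ over the vertices of the lower cone. For
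$J=0$, $H$ is an affine function of $\xi$; let $c$ be its slope. As $d\Lambda$
is closed, we have
$$\partial_\xi\Phi=\partial_\xi H\,\partial_J\delta
-\partial_JH\,\partial_\xi\delta.$$
The terms of order $J$ give $\Theta'=2cf$. In particular $c\ne0$ and $f\ne0$.

We take $\eps=J\,|\delta/J^2|^{1/2}$ as a new parameter. Then
$\delta=\sigma\eps^2$, where $\sigma$ is the sign of $f$, and $g=|f|^{-1/2}$.
If $g$ were rational on an interval, the rational function
$\Theta'=2c\sigma/g^2$ would never change sign on $\RR$. This contradicts
$\Theta'(1-\xi)=-\Theta'(\xi)$.

It remains to study $\omega$. Since $m$ is even, $G$ is a screw motion about
$\ell_1$, and it is a translation for $J=0$. Let $U_0=(a,0,b)$ and
$U_k=\vec s_kU_{k-1}$, where the arrow denotes the linear part. For $J=0$, the
$\vec s_k$ commute with the exchange of $x$ and $z$, so that
$U_{k-1}=(\dot z_k,0,\dot x_k)$. In general $U_k-U_{k-1}$ is normal to the cone
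at $Q_k$, hence parallel to the meridian plane of $Q_k$. By (\ref{slope}), the
$y$-coordinate of $\vec GU_0=R_{-\Phi}U_m$ is therefore
$$J\sum_{k=1}^mF_k\bigl(x(U_k)-x(U_{k-1})\bigr)-JF_m\,x(U_m)+O(J^2)
=-J\,\Omega(\xi)+O(J^2),$$
after summation by parts. As $\Omega\ne0$, we get
$\partial\omega/\partial J\ne0$ at $J=0$.
\EPf

Choose $\xi^0\in I^\mu$ with algebraically independent coordinates, and apply
section \ref{fold} to it. For $(\xi,\eps)$ in a small ball ${\cal U}$ around
$(\xi^0,0)$, let $\Gamma$ be the union of the $\Gamma(\xi_i,\eps)$. They lie in
the same cone $C_\delta$, and they are stable if $\eps\ne0$.

The projection of $\Gamma$ on the $(\rho,z)$-plane consists of closed curves,
and is isotopic to the folded curve of section \ref{fold}. Indeed, the
projected sides are $C^1$-close to the folded sides except near the axis, where
they remain disjoint graphs over $z$. So the marked points can be followed on
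$\Gamma$: they are its vertices $Q_1,\ldots,Q_m$ and the points lying over the
crossings of this projection. By (\ref{slope}), the azimuth $\theta(A)$ of a
marked point of the $i$-th component is congruent modulo $\pi$ to the analytic
function
\begin{equation}\label{azimuth}
\phi_A=\arctan\frac{y(A)}{x(A)}=\eps\,g(\xi_i)\,F(A)+O(\eps^2).
\end{equation}
Here $F(A)$ is the rational function of $\xi$ defined in section \ref{fold}.

Now consider the planes
$$\Pi^+:\ z=1-x,\qquad \Pi^-_\kappa:\ z=(1+\delta)x+\kappa y.$$
The mirror at $Q_k$ is $R_{\theta_k}\Pi^+$ or $R_{\theta_k}\Pi^-_\kappa$, and
$R=R_{\theta_m}$, where $\theta_k=\theta(Q_k)$ and $\kappa=0$. For $\eps\ne0$,
Lemma \ref{lem:stable} allows us to regard $\kappa$ and the $\theta_k$ of all
the components as independent variables. The azimuths of the marked points are
analytic functions of these variables. Let $d_A$ be the value of
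$\partial\theta(A)/\partial\kappa$ at $\Gamma$.

\begin{lemma}\label{lem:tilt}
If ${\cal U}$ is small enough and $\eps\ne0$, then $d_A$ and $x(A)$ have
opposite signs for every marked point $A$.
\end{lemma}
\Pf
Consider one component, of length $l$. Describe a line near $\ell_1$ by its
trace $w$ on the normal plane at $Q_0$ and by its slope $w'$. Identify this
plane with ${\bf C}$, continuously in $(\xi,\eps)$, so that $(0,1,0)$
corresponds to $1$ when $\eps=0$. To first order in $(w,w',\kappa)$, the
holonomy acts by
$$(w,w')\longmapsto
\bigl(e^{i\omega}(w+lw')+\kappa\alpha,\ e^{i\omega}w'+\kappa\alpha'\bigr),$$
where $\alpha$ and $\alpha'$ are continuous in $(\xi,\eps)$, also at $\eps=0$.
Its axis is the fixed point, so
$$\partial_\kappa w'=\frac{\alpha'}{1-e^{i\omega}},\qquad
\partial_\kappa w=\frac{l\,e^{i\omega}\alpha'}{(1-e^{i\omega})^2}
+\frac{\alpha}{1-e^{i\omega}}.$$

For $\eps=0$, the lower mirrors are $z=\pm(x+\kappa y)$. At each of them the
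jump of $\dot y$ is $\kappa$ times the jump of $\dot x$. The upper mirrors do
not change $\dot y$. The wall $z=x$ is met $q$ times, with a jump $-2q$ of
$\dot x$, and the wall $z=-x$ is met $p$ times, with a jump $2p$. The changes
of $\dot x$ and $\dot z$ due to the tilt are even in $\kappa$. Consequently
$\alpha'=2(p^2-q^2)/\sqrt{a^2+b^2}>0$ for $\eps=0$. Therefore, on the $i$-th
component,
$$\eps^2\,\partial_\kappa(w,w')\longrightarrow(-c_i,0)\quad
\hbox{as }\eps\to0,\qquad\hbox{where }\ c_i=l\alpha'/\omega_1(\xi_i)^2>0.$$

Now $\theta(A)$ is an analytic function of the first lines of the components
and of the mirrors, and this remains true at $\eps=0$. By the chain rule,
$\eps^2d_A$ tends to the derivative of $\theta(A)$ when each plane trajectory
$\gamma_{\xi_i}$ is translated with velocity $(0,-c_i,0)$. These translations
do not change $\rho$ or $z$ to first order, so the marked points do not slide
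along their sides. The limit is thus $-c_i/x(A)$, locally uniformly in $\xi$.
\EPf

\section{Proof of the theorems}
We need the form of Kronecker's theorem which allows linear relations
(\cite[Chapter III]{C}).

\begin{theorem}[Kronecker]
Let $\alpha_1,\ldots,\alpha_r,h_1,\ldots,h_r$ be real numbers. Suppose that
$\sum n_jh_j\in\ZZ$ whenever the $n_j$ are integers with
$\sum n_j\alpha_j\in\ZZ$. Then there is a sequence of integers $N\to+\infty$
along which $N\alpha_j\to h_j$ modulo $1$, for every $j$.
\end{theorem}

\begin{theorem}\label{th:tetra}
Every knot or link is a stable billiard link in some tetrahedron.
\end{theorem}
\Pf
We keep the preceding notation. First, we choose $\Gamma$. There are countably
many analytic functions $\sum n_A\phi_A-n\pi$ with integer coefficients. Fix a
point of ${\cal U}$, with $\eps\ne0$, at which none of them vanishes unless it
vanishes identically.

Suppose that $\sum n_A\phi_A\in\pi\ZZ$ at this point. The relation is then an
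identity, and (\ref{azimuth}) gives
$$\sum_{i=1}^\mu g(\xi_i)\,F^{(i)}(\xi)=0,\qquad\hbox{where}\quad
F^{(i)}=\sum_{A\in\gamma_{\xi_i}}n_AF(A).$$
If some $F^{(i)}$ were nonzero, then by giving suitable values to the variables
other than $\xi_i$, we would find that $g$ is rational on an interval. Hence
$\sum n_AF(A)=0$. Applying the map $\chi$ of Proposition \ref{prop:chi}, we get
$\sum n_Ah_A\in\ZZ$. By Kronecker's theorem, there is a sequence $N\to\infty$
such that, on $\Gamma$,
\begin{equation}\label{limit}
N\theta(A)/\pi\longrightarrow h_A\pmod 1
\qquad\hbox{for every marked point }A.
\end{equation}

Next, we move the mirrors. Take $\tau>0$ so small that the numbers
$h'_A=h_A+\tau d_A$ lie in $(-\frac14,\frac14)$, and are in the same order as
the $h_A$ at each true crossing. At a false crossing we have $h'_A=\tau d_A$.
By Lemma \ref{lem:tilt} and (\ref{book}), the upper strand of ${\cal D}^*$ has
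the larger value of $h'_A$ at {\em every} crossing.

Put $\kappa=\pi\tau/N$, and replace each $\theta_k$ by the nearest multiple
$\widehat\theta_k$ of $\pi/N$. Since $h_A=0$ at the vertices, (\ref{limit})
gives $\widehat\theta_k-\theta_k=o(1/N)$. For large $N$, Lemma \ref{lem:stable}
provides a union $\widehat\Gamma$ of stable trajectories for these new data.
It tends to $\Gamma$, and its marked points satisfy
$\theta(\widehat A)=\theta(A)+\kappa d_A+o(1/N)$. Thus
\begin{equation}\label{newlimit}
N\theta(\widehat A)/\pi\longrightarrow h'_A\pmod 1,\qquad
N\bigl(\theta(\widehat Q_k)-\widehat\theta_k\bigr)/\pi\longrightarrow h'_{Q_k}.
\end{equation}

Let $W$ be the wedge $|\theta|\le\pi/4N$, and consider the tetrahedron
$${\bf T}=\Bigl\{\,|y|\le x\tan\frac{\pi}{4N},\quad
(1+\delta)x+\kappa y\le z\le1-x\,\Bigr\}\subset W.$$
The reflections in the walls of $W$ generate a dihedral group, which contains
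$R_{\pi/N}$ and has $W$ as a fundamental domain. Let ${\bf B}$ be the union of
the $4N$ images of ${\bf T}$. By (\ref{newlimit}), $\widehat Q_k$ is interior
to $R_{\widehat\theta_k}W$. It lies on its mirror, and stays away from the axis
and from the equator of $C_\delta$. So it is an interior point of the upper or
lower face of $R_{\widehat\theta_k}{\bf T}$, and its mirror is the plane of
this face.

The solid ${\bf B}$ lies between the graphs of two continuous piecewise linear
functions. As $N\to\infty$, these functions and their gradients tend uniformly
to those defining $C_\delta$. The sides of $\Gamma$ are transverse to the
boundary of $C_\delta$ at their ends, and interior elsewhere. Hence, for large
$N$, the sides of $\widehat\Gamma$ are interior to ${\bf B}$ except at their
ends. Since $J\ne0$, they miss the axis and are transverse to the meridian
planes.

Now fold ${\bf B}$ onto ${\bf T}$ by the dihedral group. As the rotations
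$R_{\widehat\theta_m}$ belong to this group, $\widehat\Gamma$ becomes a union
of $\mu$ closed billiard trajectories of ${\bf T}$, which avoid the edges. The
folding preserves $\rho$ and $z$, so their projection on the $(\rho,z)$-plane
is isotopic to the curve of ${\cal D}^*$. By (\ref{newlimit}), the image of
$\widehat A$ has azimuth $\frac\pi N(h'_A+o(1))$. Take $\theta$ as the height,
and orient the $(\rho,z)$-plane accordingly. We see that the trajectories have
no double point, and form a link with diagram ${\cal D}^*$. This link is $L$.

Finally, by unfolding, the product of the successive reflections along a
component in ${\bf T}$ is the holonomy
$R_{\widehat\theta_m}^{-1}\widehat s_m\cdots\widehat s_1$ of the corresponding
component of $\widehat\Gamma$. Hence the link is stable.
\EPf

\begin{theorem}\label{th:proj}
Let ${\bf P}$ be any convex polyhedron. Every knot or link is a stable billiard
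link in some convex polyhedron projectively equivalent to ${\bf P}$.
\end{theorem}
\Pf
Realize $L$ as a stable billiard link in a tetrahedron ${\bf T}$, with
barycentric coordinates $t_0,\ldots,t_3$. Define ${\bf P}$ by affine
inequalities $f\ge0$, one for each face. Let $f_0,\ldots,f_3$ be four of these
functions which are linearly independent, and let $\nu>0$. The projective map
$$M\longmapsto(t_0:t_1:t_2:t_3)=\bigl(\nu f_0(M):f_1(M):f_2(M):f_3(M)\bigr)$$
sends ${\bf P}$ onto a convex polyhedron ${\bf P}_\nu\subset{\bf T}$. Each face
$f=\sum c_jf_j$ gives the inequality $c_0t_0/\nu+c_1t_1+c_2t_2+c_3t_3\ge0$ of
${\bf P}_\nu$. By Euler's formula, ${\bf P}$ has a triangular face or a
trivalent vertex.

In the first case, take for $f_0$ the triangular face, and for $f_1,f_2,f_3$
its neighbours. Any other $f$ is nonnegative on the triangle, and vanishes at
no more than one of its vertices. So $c_1,c_2,c_3$ are nonnegative, and at
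least two of them are positive. At most one coordinate $t_j$ vanishes at a
point of $L$, hence $c_1t_1+c_2t_2+c_3t_3>0$ on $L$. For large $\nu$, the same
polygons form a billiard link in ${\bf P}_\nu$.

In the second case, take for $f_1,f_2,f_3$ the faces through the trivalent
vertex, and for $f_0$ any other face. The faces other than $f_1,f_2,f_3$ have
$c_0>0$. They give inequalities $t_0+\nu\,l_f(t_1,t_2,t_3)\ge0$, where the
$l_f$ are distinct linear functions. Multiplying $f_1,f_2,f_3$ by generic
positive constants, we can suppose that the $l_f$ take distinct values at each
vertex of $L$ on the face $t_0=0$. At such a vertex, choose the $f$ for which
$l_f$ is least, and replace the mirror by the plane $t_0+\nu l_f=0$. For small
$\nu$, Lemma \ref{lem:stable} gives a nearby, hence isotopic, stable link. At
each of its vertices, the inequality of the mirror is an equality, and all the
other inequalities of ${\bf P}_\nu$ are strict. By convexity, it is a billiard
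link in ${\bf P}_\nu$.
\EPf

\begin{remark}
By stability, each link occurs in a nonempty open set of tetrahedra, and
therefore in a tetrahedron with integer vertices. Applying Theorem
\ref{th:tetra} to a split union, we see that any finite list of links occurs in
a single tetrahedron.

Przytycki \cite[Problem 6.9]{P} asked for one convex polyhedron containing all
knots. We do not prove that a tetrahedron can have this property: the angle of
our wedge depends on the link, and the argument gives no lower bound for it.
\end{remark}

\end{document}
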